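\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\No}{\N_0}
\newcommand{\We}{W^e}
\newcommand{\K}{\mathscr K}
\newcommand{\Orb}{\mathscr O}
\newcommand{\Sr}{\mathscr S}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\chr}{char}

\title[Multilinear polynomials]{Multilinear polynomials on algebras with and without surjective inner derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Mathematics Subject Classification} (2020). 16R99, 16W25, 16S32}
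\keywords{Multilinear polynomial, inner derivation, commutator, Weyl algebra, Waring problem.}

\begin{document}

\begin{abstract}
Let $f$ be a nonzero multilinear polynomial of degree $n$. Vitas proved that $f$ is surjective on unital algebras with a surjective inner derivation. We show that $a$ is a value of $f$ as soon as $1$ and $a$ lie in the range of the $\lfloor n^2/4\rfloor$th power of one inner derivation. In characteristic $0$, the unit can be dropped from his theorem if sums of two values are allowed. So can the derivation, provided that $1$ is a commutator and $f$ is not a sum of commutators. Two is optimal in both cases. If every element of a unital algebra of characteristic $0$ is a commutator, then four values suffice, but $f$ need not be surjective.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a field $F$ and let $f\in F\langle X_1,\dots,X_n\rangle$. We write $f(A)$ for the set of \emph{values} $f(a_1,\dots,a_n)$, $a_i\in A$, and call $f$ \emph{surjective on $A$} if $f(A)=A$. A polynomial is \emph{multilinear} if each variable occurs exactly once in each of its monomials. According to the L'vov-Kaplansky conjecture, the values of such a polynomial on a matrix algebra form a vector space; see the surveys \cite{BM,KBMRY}.

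Vitas \cite[Theorem 1.2]{V} obtained an infinite-dimensional counterpart: if $A$ is unital and the inner derivation $\delta\colon x\mapsto[v,x]$ is surjective for some $v\in A$, then every nonzero multilinear polynomial is surjective on $A$. Write $[v,A]_k=\delta^k(A)$. His general result \cite[Theorem 4.7]{V} says that $f(A)$ contains $\bigcap_k[v,A]_k$ whenever this intersection contains $1$. We ask how far the hypotheses can be weakened. To begin with, a single power of $\delta$ is enough.

\begin{theorem}\label{t1}
Let $f$ be a nonzero multilinear polynomial of degree $n$ and let $N=\lfloor n^2/4\rfloor$. If $A$ is a unital algebra and $1\in[v,A]_N$, then $[v,A]_N\subseteq f(A)$.
\end{theorem}

Thus $v$ may depend on the degree of $f$. It may also be algebraic, which the condition $1\in\bigcap_k[v,A]_k$ rules out. For instance, if $\chr F=p$ and $q>N$ is a power of $p$, then the nilpotent Jordan block of size $q$ satisfies the hypothesis.

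Our main results remove hypotheses altogether, at the cost of a number of summands that does not depend on $n$. The first one dispenses with surjectivity.

\begin{theorem}\label{t2}
Let $\chr F=0$, let $A$ be a unital algebra with elements satisfying $[v,w]=1$, and let $f$ be a nonzero multilinear polynomial.
\begin{enumerate}
\item[(a)] If $f$ is not a sum of commutators, then $A=f(A)+f(A)$.
\item[(b)] In any case, $[v,A]+[w,A]\subseteq f(A)+f(A)$, and every sum of $m$ commutators in $A$ is a sum of $m+3$ values of $f$.
\end{enumerate}
\end{theorem}

The next two dispense with the unit and with multilinearity, respectively.

\begin{theorem}\label{t3}
Let $A$ be an algebra, not necessarily unital, with a surjective inner derivation, and let $f$ be a nonzero multilinear polynomial. If $\chr F=0$, then $A=f(A)+f(A)$. If $\chr F>0$, then every element of $A$ is a sum of four values of $f$.
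\end{theorem}

\begin{theorem}\label{t4}
Let $\chr F=0$ and let $A$ be a unital algebra with a surjective inner derivation. If a polynomial $f$ has degree $d\ge1$ in one of its variables, then every element of $A$ is a linear combination of $3d$ values of $f$. If $d=1$, it is a sum of three values.
\end{theorem}

Since $[X_1,X_2]$ is multilinear, the weakest conceivable hypothesis in Vitas's theorem is that every element be a commutator. In characteristic $0$, Theorem \ref{t2} then writes every element as a sum of four values. Our last result shows that one value is not enough.

\begin{theorem}\label{t5}
If $\chr F=0$, there is a unital algebra in which every element is a commutator, but on which $[X_1,[X_2,X_3]]+[X_2,[X_1,X_3]]$ is not surjective.
\end{theorem}

Throughout, $W=F\langle v,w\rangle/([v,w]-1)$ is the first Weyl algebra, and $\chr F=0$ whenever it appears. The following examples show that two summands are needed in Theorems \ref{t2}(a) and \ref{t3}, and more than one in Theorem \ref{t4}.

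\begin{examples}\label{ex}
1. The coproduct $A=W\amalg F[x]$ is a domain graded by the degree in $x$, with components $W^{\otimes(k+1)}$. The linear map $A\to W$ that sends $axb$ to $ba$ and kills the other components vanishes on commutators. Hence $x$ is not a sum of commutators. In any factorization $x=yy'$, one factor is a unit of $W$, and so a scalar. Therefore $x$ is not a value of $[X_1,X_2][X_3,X_4]$, a polynomial that is not a sum of commutators.

2. The algebra $A=vW$ contains $v$ and satisfies $[v,A]=v[v,W]=A$. For degree reasons, $v$ is not a value of $X_1X_2$ on $A$.

3. The units of $W$ are scalars, so $1$ is not a value of $[X_1,X_2]X_1$ on $W$.
\end{examples}

We do not know whether the exponent in Theorem \ref{t1} is optimal, nor whether the bounds larger than two are. In particular, for algebras in which every element is a commutator we only locate the optimal number of summands between $2$ and $4$.

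Bounds independent of $f$ were previously obtained for algebras of matrices by Bre\v sar \cite{B} and by Bre\v sar and Vol\v ci\v c \cite{BV}. Our algebras may be domains, so those results do not apply. In unital rings generated by commutators, Gardella and Thiel \cite{GT} bounded the number of summands for $[X_1,X_2][X_3,X_4]$, and Lee and Son \cite{LS} extended this to products of values of a multilinear polynomial. Their general bounds depend on the ring. Theorem \ref{t2} is akin to Stafford's theorem \cite{St} that one-sided ideals of Weyl algebras have two generators. We cannot use that theorem, since our generators must have a prescribed form.

Sections \ref{s2}--\ref{s6} prove the five theorems in the order stated.

\section{Elimination of variables}\label{s2}

The substitutions in this section are those of \cite[Section 4]{V}. Recording them by commutative polynomials shortens the argument and yields a bound on the order.

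Fix $d\in\N$. Let $p$ be a polynomial in commuting variables $t_0,\dots,t_m$ with coefficients in $F^d$. Given $v,x_1,\dots,x_m$ in a unital algebra $A$, define $p\cdot(x_1,\dots,x_m)\in A^d$ by replacing each $t_0^{e_0}\cdots t_m^{e_m}$ with $v^{e_0}x_1v^{e_1}\cdots x_mv^{e_m}$. Multiplying $p$ by $t_{j-1}-t_j$ amounts to applying $\delta$ to $x_j$.

\begin{definition}
A \emph{form of order $r$ in $m$ variables} is a nonzero family $P=(p_\sigma)_{\sigma\in S_m}$ of such polynomials, each homogeneous of degree $r$ and unchanged when one indeterminate is added to all the $t_j$. We set
\[
P(x_1,\dots,x_m)=\sum_{\sigma\in S_m}p_\sigma\cdot(x_{\sigma(1)},\dots,x_{\sigma(m)}).
\]
\end{definition}

\begin{lemma}\label{elim}
Let $P$ be a form of order $r$ in $m\ge2$ variables. There are $k,l\in\No$ with $l\le m-1$ and $\binom l2\le r-k$, and a form $P'$ of order $r-k+l$ in $m-1$ variables, such that $P(x_1,\dots,x_{m-1},a)=P'(x_1,\dots,x_{m-1})$ whenever $\delta^ka=v^l$.
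\end{lemma}

\begin{proof}
For $\tau\in S_{m-1}$ and $0\le j\le m-1$, let $(\tau,j)\in S_m$ be obtained by inserting $m$ after the first $j$ entries of $\tau$. Let $k$ be maximal such that we can write $p_{(\tau,j)}=(t_j-t_{j+1})^kp'_{\tau,j}$ for all $\tau$ and $j$. Then the polynomials
\[
q_{\tau,j}=p'_{\tau,j}(t_0,\dots,t_j,t_j,\dots,t_{m-1})
\]
are not all zero. If $\delta^ka=v^l$, then
\[
P(x_1,\dots,x_{m-1},a)=\sum_\tau\Big(\sum_{j=0}^{m-1}q_{\tau,j}t_j^l\Big)\cdot(x_{\tau(1)},\dots,x_{\tau(m-1)}).
\]
Choose the least $l$ for which some inner sum is nonzero. The Vandermonde determinant shows that $l$ exists and that $l\le m-1$. By the minimality of $l$ and the binomial theorem, the inner sums are translation invariant. They therefore define $P'$.

Take a nonzero $q_{\tau,j}$. Identify the variables $t_i$, $i\ne j$, with one another for as long as this can be done without making $q_{\tau,j}$ zero, and suppose that $e$ of them remain. The resulting polynomial is divisible by all their differences, so $\binom e2\le r-k$. Let $u(T)$ be the product of the $e$ corresponding factors $T-t_i$. If $e<l$, then $\sum_iq_{\tau,i}u(t_i)=0$. After the identifications this reads $q_{\tau,j}u(t_j)=0$, a contradiction. Hence $l\le e$.
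\end{proof}

\begin{proposition}\label{slice}
Let $f_1,\dots,f_d$ be multilinear polynomials in $X_1,\dots,X_n$, not all zero, and let $N=\lfloor n^2/4\rfloor$. There are $r,k_i,l_i\in\No$ with $r,k_i\le N$, and scalars $\lambda_j$, not all zero, with the following property. In every unital algebra, if $\delta^{k_i}a_i=v^{l_i}$ for $i=2,\dots,n$, then
\[
f_j(x,a_2,\dots,a_n)=\lambda_j\delta^rx\quad\text{for all $x$ and $j$.}
\]
\end{proposition}

\begin{proof}
Regard $(f_1,\dots,f_d)$ as a form of order $0$ and apply Lemma \ref{elim} $n-1$ times. Inductively, the order before the $i$th step is at most $\binom i2$, so this step has $l\le\min(i,n-i)$. All orders, and hence all the numbers $k$, are thus at most $\sum_i\min(i,n-i)=N$. Finally, a form in one variable is $\lambda(t_0-t_1)^r$ with $0\ne\lambda\in F^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\delta^Nz=1$. Applying Proposition \ref{slice} with $d=1$ and $a_i=\delta^{N-k_i}(z)v^{l_i}$, we get $f(A)\supseteq[v,A]_r\supseteq[v,A]_N$.
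\end{proof}

The proposition also applies to $x$ in a bimodule $Q$, since $A\oplus Q$ is an algebra with $Q^2=0$.

\section{Algebras in which the unit is a commutator}\label{s3}

Let $B$ be a unital algebra. Its bimodules are the left modules over $B^e=B\otimes B^{\rm op}$, which is generated by the left and right multiplications $L_b$ and $R_b$. We write $\hat b=L_b-R_b$, so $\delta=\hat v$. An element of a bimodule is \emph{central} if it is killed by every $\hat b$. Let $*$ be the involution of $B^e$ interchanging $L_b$ and $R_b$. Then $\hat b^*=-\hat b$.

Suppose that $X$ occurs exactly once in each monomial of $g(X,Y_1,\dots,Y_m)$. We then say that $g$ is \emph{linear in $X$}, and we obtain $g^*$ by replacing each monomial $UXU'$ with $U'XU$. Each $b\in B^m$ gives an element $g(\cdot,b)\in B^e$, and $g(\cdot,b)^*=g^*(\cdot,b)$. The following observation turns surjectivity into a statement about homogeneous equations.

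\begin{lemma}\label{dual}
Let $\Phi_1,\dots,\Phi_k,\Psi\in B^e$. Suppose that $\Psi^*\mu=0$ in the bimodule generated by $\mu$ subject to $\Phi_1^*\mu=\dots=\Phi_k^*\mu=0$. Then $\Psi M\subseteq\sum_i\Phi_iM$ for every bimodule $M$.
\end{lemma}

\begin{proof}
We have $\Psi^*\in\sum_iB^e\Phi_i^*$, and so $\Psi\in\sum_i\Phi_iB^e$.
\end{proof}

For the rest of this section, $B=W$.

\begin{lemma}\label{central}
Let $g(X,Y_1,\dots,Y_m)$ be nonzero and multilinear. If an element $\mu$ of a bimodule satisfies $g(\mu,b)=0$ for all $b\in W^m$, then $\mu$ is central.
\end{lemma}

\begin{proof}
By the Leibniz rule, the space $Z$ of all such $\mu$ is invariant under every $\hat c$, $c\in W$. By Proposition \ref{slice}, $\delta^rZ=0$ for some $r$. Write $c=\delta^{2r}y$ with $y\in W$. Then $\hat c$ is a linear combination of the operators $\delta^i\hat y\delta^{2r-i}$, all of which vanish on $Z$.
\end{proof}

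Next we show that, on elements killed by $\delta^r$, one of these equations implies all the others.

\begin{lemma}\label{pack}
Let $g(X,Y_1,\dots,Y_m)$ be multilinear and let $r\in\No$. There is $b\in W^m$ such that, in every bimodule $Q$, the equations $\delta^r\mu=0$ and $g(\mu,b)=0$ imply $g(\mu,b')=0$ for all $b'\in W^m$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the kernel of $\delta$ on $Q$. Since $[\delta,L_w]=1$, the sum $\sum_iw^iQ_0$ is direct, so its nonzero elements have a degree in $w$. For the same reason, $\mu=\sum_{i<r}w^i\mu_i$ for some column $\vec\mu=(\mu_i)\in Q_0^r$. The operators $L_v$ and $\epsilon=-\hat w$ preserve $Q_0$ and satisfy $[\epsilon,L_v]=1$. They make $Q_0$ a left module over a Weyl algebra $W_0$.

For $k,l\in\No^m$, put $b_{k,l}=(w^{k_i}v^{l_i})_i$ and $|k|=\sum_ik_i$. Move all powers of $w$ to the left by means of $cw^e=\sum_j\binom ejw^{e-j}\epsilon^j(c)$. This gives
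\begin{equation}\label{expand}
g(\mu,b_{k,l})=\sum_{j\ge0}w^{|k|+r-j}D_{l,j}(k)\vec\mu.
\end{equation}
Here the $D_{l,j}$ are rows of length $r$ over $W_0[\kappa_1,\dots,\kappa_m]$, independent of $Q$, $\mu$ and $k$, and $D_{l,j}(k)=0$ for $j>|k|+r$.

The ring $W_0[\kappa_1,\dots,\kappa_m]$ is left Noetherian. Choose $L$ such that the rows $D_{l,j}$ with $l\in\Lambda=\{0,\dots,L\}^m$ generate the same left module as all the rows. Then choose $J$ such that, for each $l\in\Lambda$, every $D_{l,j}$ lies in the module generated by $D_{l,0},\dots,D_{l,J}$. By \eqref{expand}, for $l\in\Lambda$ the element $g(\mu,b_{k,l})$ is either zero or has degree between $|k|+r-J$ and $|k|+r$.

Let $d$ exceed the degrees in $\kappa$ of the rows $D_{l,j}$ with $l\in\Lambda$ and $j\le J$. Take pairwise disjoint sets $K_{i,e}$, for $1\le i\le m$ and $0\le e\le L$, each consisting of $d$ numbers of the form $(J+1)2^\nu$. Define
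\[
b_i=\sum_{e=0}^L\sum_{k\in K_{i,e}}w^kv^e.
\]
Then $g(\mu,b)$ is the sum of the $g(\mu,b_{k,l})$ over $l\in\Lambda$ and $k\in\prod_iK_{i,l_i}$. The numbers $|k|$ belonging to these summands are distinct multiples of $J+1$, so the nonzero summands have distinct degrees. As $g(\mu,b)=0$, every summand is zero.

For $l\in\Lambda$ and $j\le J$, the polynomial $D_{l,j}\vec\mu\in Q_0[\kappa_1,\dots,\kappa_m]$ therefore vanishes on a grid with $d$ points in each direction, and so it is zero. By the choice of $J$ and $L$, the same holds for all $l$ and $j$. Thus \eqref{expand} vanishes for all $k$ and $l$, and multilinearity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume that $n\ge2$ and $W\subseteq A$. Take $X=X_1$. By Proposition \ref{slice}, $\delta^rA\subseteq f(A)$ for some $r$. Choose $b$ by applying Lemma \ref{pack} to $f^*$ and $r$. By Lemma \ref{central}, the equations $\delta^r\mu=f^*(\mu,b)=0$ force $\mu$ to be central. Lemma \ref{dual} shows that the linear span $[W,A]$ of the commutators $[c,y]$, $c\in W$, $y\in A$, satisfies
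\begin{equation}\label{WA}
[W,A]\subseteq\delta^rA+f(A,b)\subseteq f(A)+f(A).
\end{equation}

Modulo sums of commutators, $f$ equals $f^*(1,X_2,\dots,X_n)X_1$. In case (a), the polynomial $f^*(1,X_2,\dots,X_n)$ is thus nonzero, and $f^*(1,b')=1$ for some $b'\in W^{n-1}$ by Theorem \ref{t1}. Since $\mu$ is central, $\mu=f^*(\mu,b')=0$. Lemma \ref{dual} with $\Psi=1$ now proves (a).

It remains to treat sums of $m$ commutators when $f$ is itself a sum of commutators. Let $\equiv$ denote congruence modulo $[W,A]$. Number the variables so that $f$ has a monomial $X_1UX_2$. Form $g$ from the terms $\lambda U_0X_1U_1X_2U_2$ of $f$ by summing $\lambda U_2U_0X_1U_1$, and form $g'$ from the terms $\lambda U_0X_2U_1X_1U_2$ by summing $\lambda U_1X_1U_2U_0$. Then $g\ne0$ because it contains $X_1U$, and $g+g'=0$ because $f$ is a sum of commutators. Hence $f(x,y,a)\equiv[g(x,a),y]$ for $x,y\in A$ and $a\in W^{n-2}$. By Proposition \ref{slice}, there is $e$ such that every $[\delta^ex,y]$ is congruent to a value of $f$.

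Put $\theta=L_w\delta$. For $p\in F[\theta]$, let $C(p)\subseteq A/[W,A]$ be the set of classes of the elements $[px,y]$. We have $[\Phi x,y]\equiv[x,\Phi^*y]$ for all $\Phi\in\We$. So, with
\[
q=L_w^e\delta^e=\theta(\theta-1)\cdots(\theta-e+1),
\]
every class in $C(q)$ contains a value of $f$. Given $p\ne0$, take $j$ so large that
\[
\tilde p=\delta^jpL_w^j=p(\theta+j)(\theta+1)\cdots(\theta+j)
\]
is coprime to $q$, say $\alpha\tilde p+\beta q=1$ in $F[\theta]$. Then $C(\tilde p)\subseteq C(p)$ and
\begin{align*}
[x,y]+[\tilde pqx',y']\equiv{}&[\tilde p(\alpha x+qx'),\,y+(\beta q)^*y']\\
&+[q(\beta x-\tilde px'),\,y-(\alpha\tilde p)^*y'].
\end{align*}
Thus $C(1)+C(\tilde pq)\subseteq C(p)+C(q)$. Starting with $p=q$ and repeating this $m$ times, we see that every sum of $m$ commutators is congruent to a sum of $m+1$ values. Two more values are supplied by \eqref{WA}.
\end{proof}

\section{Algebras without a unit}\label{s4}

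In this section, $S$ ranges over the subsets of $I=\{1,\dots,m\}$ and $l(S)=\sum_{i\in S}l_i$. We need two lemmas.

\begin{lemma}\label{roots}
Let $\pi,\gamma_S\in F[l_1,\dots,l_m]$, where $\pi\ne0$ and some $\gamma_S\ne0$. If $\chr F>0$, assume that they are constant. Let $Z\subseteq\overline F\setminus\{0,1\}$ be finite and let $C\ge0$. Then there is $l\in\N^m$ such that $\pi(l)\ne0$, the numbers $l(S)$ differ pairwise by more than $C$, and $q(z)=\sum_S\gamma_S(l)z^{l(S)}$ is nonzero and has no root in $Z$.
\end{lemma}

\begin{proof}
Let $T$ be minimal among the sets with $\beta_T=\sum_{S\supseteq T}\gamma_S\ne0$, and let $1_T$ be its indicator vector. Choose $M\in\N$ such that the elements $\zeta^M$, $\zeta\in Z$, generate a torsion-free group $\Gamma$. Choose $c\in(M\N)^m$ with distinct sums $c(S)$ and with $(\pi\beta_T)(1_T+c)\ne0$. Consider $l=1_T+jc$, $j\in\N$.

Each of $\pi(l)$, $\beta_T(l)$ and $q(\zeta)$ is a linear combination of the sequences $j^a\gamma^j$ with $\gamma\in\Gamma$, where $a=0$ if $\chr F>0$. These sequences are linearly independent on every tail of $\N$. They span a domain, since $\Gamma$ is torsion-free. If $\zeta$ is not a root of unity, then the $\zeta^{c(S)}$ are distinct, so the sequence $q(\zeta)$ is nonzero. Otherwise $\zeta^M=1$, and
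\[
q(\zeta)=\sum_S\gamma_S(l)\zeta^{|S\cap T|}=\sum_{T'\subseteq T}(\zeta-1)^{|T'|}\beta_{T'}(l)=(\zeta-1)^{|T|}\beta_T(l)
\]
is again a nonzero sequence. Hence $\pi(l)\beta_T(l)\prod_{\zeta\in Z}q(\zeta)\ne0$ for arbitrarily large $j$. Any sufficiently large such $j$ will do.
\end{proof}

\begin{lemma}\label{axes}
Let $B$ be a unital algebra on which $\delta=\hat v$ is locally nilpotent, and let $u=v^q$ satisfy $uB=Bu$. Let $Q=B\mu B$ be a bimodule such that, for some $M$,
\begin{equation}\label{three}
u^M\mu\in Qu,\qquad\mu u^M\in uQ,\qquad\delta^M(u^M\mu u^M)=0.
\end{equation}
Then $\mu$ is killed by a power of $\delta$.
\end{lemma}

\begin{proof}
We have $u^MQ\subseteq Qu$ and $Qu^M\subseteq uQ$. With $e=2q(M+1)$, it follows that $\delta^eQ\subseteq u^{M+1}Q+Qu^{M+1}\subseteq uQu$. Hence $\delta^{eM}\mu\in u^MQu^M=B(u^M\mu u^M)B$, and $\delta$ is locally nilpotent on this bimodule.
\end{proof}

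Let $A$, $v$ and $f$ be as in Theorem \ref{t3}, with $m=n-1\ge1$. Let $g_1$ be $f^*$ formed with respect to a variable that begins some monomial of $f$, and let $g_2$ be $f^*$ formed with respect to a variable that ends one. Write both as polynomials in $X,Y_1,\dots,Y_m$. A monomial has \emph{type} $S$ if the variables to the left of $X$ are the $Y_i$ with $i\in S$. Thus $g_1$ has a monomial of type $I$ and $g_2$ has one of type $\emptyset$.

We will choose $B$ as in Lemma \ref{axes}, mapping to the unitization of $A$, so that $uB$ maps into $A$. Suppose that \eqref{three} follows from $k$ equations of the form $g_i(\mu,b)=0$ with $b\in(uB)^m$. Then Lemmas \ref{axes} and \ref{dual} show that every element of $\delta^rA=A$, for a suitable $r$, is a sum of $k$ values of $f$.

\begin{proof}[Proof of Theorem \ref{t3} in characteristic $0$]
There is $h\in A$ with $[h,v]=v$. Take $B=F\langle v,h\rangle/([h,v]-v)$ and $u=v$. Put $s=L_v$, $t=R_v$, $\xi=L_h$ and $\eta=-R_h$. Then $\xi$ and $\eta$ obey the commutation rules of $s\partial_s$ and $t\partial_t$.

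\emph{Step 1: two equations.} Substitute $b_i=v^{l_i}h^{k_i}$. Since $p(h)v^e=v^ep(h+e)$,
\begin{align*}
b_{i_1}\cdots b_{i_j}&=v^{l_{i_1}+\dots+l_{i_j}}\prod_\nu(h+l_{i_{\nu+1}}+\dots+l_{i_j})^{k_{i_\nu}}\\
&=\prod_\nu(h-l_{i_1}-\dots-l_{i_\nu})^{k_{i_\nu}}\cdot v^{l_{i_1}+\dots+l_{i_j}}.
\end{align*}
Use the first expression to the left of $X$ and the second to the right. For $g=g_1$ or $g=g_2$ we get
\[
g(\cdot,b)=\sum_Ss^{l(S)}t^{l(I\setminus S)}G_S(\xi,\eta,l),
\]
where $G_S$ is a polynomial, homogeneous of degree $k(S)$ in $\xi$ and the $l_i$, $i\in S$.

For $g_1$, the polynomial $G_I$ has the shape $\sum_\sigma\lambda_\sigma\prod_i(\xi+\ell_{\sigma,i})^{k_i}$. Here the $\lambda_\sigma$ are not all zero, and the tuples $(\ell_{\sigma,i})_i$ of linear forms in $l$ are distinct. By interpolation, $G_I\ne0$ for some $k$. Fix such a $k$ with $|k|$ minimal. Then $\partial G_I/\partial\xi=0$, so $G_I=\pi(l)$. For $g_2$ we choose $k$ in the same way, so that $G_\emptyset=\pi(l)\ne0$.

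In either case, let $e$ be the largest total degree of a $G_S$ in $\xi,\eta$, and let $c_{S,j}(l)$ be the coefficient of $\xi^j\eta^{e-j}$ in $G_S$. Put $\gamma_S=\sum_j(-1)^{e-j}c_{S,j}$. The summands have different degrees in the $l_i$, $i\in S$, so some $\gamma_S$ is nonzero.

Apply Lemma \ref{roots} to the data of $g_1$, with $Z=\emptyset$ and $C=0$, to get $l$ and $q_1$. Then apply it to the data of $g_2$ to get $l'$ and $q_2$. This time let $Z$ be the set of roots of $q_1$ other than $0$ and $1$, and let $C=e_2|l|$, where $e_2$ is the number $e$ of $g_2$. Call the resulting tuples $b$ and $b'$.

Suppose that $Q=B\mu B$ and $g_1(\mu,b)=g_2(\mu,b')=0$. The first two conditions in \eqref{three} hold because $G_I$ for $g_1$ and $G_\emptyset$ for $g_2$ are nonzero scalars. The third says that $\mu=0$ after localizing the $F[s,t]$-module $Q$ at $st(s-t)$. We pass to this localization, on which $\xi$ and $\eta$ act by the quotient rule, and assume that $\mu\ne0$ there.

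\emph{Step 2: a common factor.} Put $z=s/t$ and $H=\xi+\eta$. Then $H$ commutes with $z$ and $\xi$, and $[\xi,z]=z$. After division by a power of $t$, the first equation becomes $E_1\mu=0$, where
\[
E_1=\sum_Sz^{l(S)}G_S(\xi,H-\xi,l).
\]
The second similarly becomes $E_2\mu=0$. The leading coefficient of $E_i$ as a polynomial in $\xi$ is $q_i(z)$. Since $q_1$ and $q_2$ generate the unit ideal of $O=F[z,z^{-1},(z-1)^{-1}]$, some monic polynomial in $\xi$ over $O[H]$ kills $\mu$. Hence $V=\sum_jO[H]\xi^j\mu$ is a finitely generated nonzero $O[H]$-module.

By Nakayama's lemma and the Nullstellensatz, $\overline V=V/\mathfrak pV\ne0$ for some maximal ideal $\mathfrak p$ of $F[H]$. Put $K=F[H]/\mathfrak p$. The $(K\otimes O)$-torsion of $\overline V$ is invariant under $\xi$. Its annihilator is therefore a nonzero ideal invariant under $d/dz$, that is, the unit ideal. Consequently $\overline V$ stays nonzero when scalars are extended to $K(z)$. Left ideals of the ring of differential operators $K(z)\langle\xi\rangle$ are principal, so the images of $E_1$ and $E_2$ in this ring have a common right factor $P$ of positive degree in $\xi$.

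\emph{Step 3: slopes.} For real $\rho>0$, give $c(z)\xi^j$ the weight $\deg c+\rho j$. Initial forms lie in the commutative ring $K[z^{\pm1},\xi]$ and are multiplicative. For small $\rho$, the initial form of $E_1$ is a scalar multiple of $z^{|l|}$, so that of $P$ does not involve $\xi$. For large $\rho$ it does. Hence, for some $\rho$, the initial form of $P$ is not a monomial, and neither are those of $E_1$ and $E_2$. Comparing two terms of equal weight in $E_1$ gives $\rho\le|l|$. Doing so in $E_2$ gives $\rho e_2>C=e_2|l|$. This contradiction proves \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} in characteristic $p$]
Let $q>N=\lfloor n^2/4\rfloor$ be a power of $p$, put $u=v^q$, and choose $y\in A$ with $\delta^Ny=u$. Let $B$ be generated by $1,v,y$ in the unitization of $A$. Since $\hat u=\delta^q$, the element $u$ is central in $B$. The algebra $B'=B[u^{-1}]$ satisfies $1\in[v,B']_N$.

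Apply Proposition \ref{slice} to the family of the parts of $g_1$ of each type $S$. We obtain $a\in(B')^m$ at which these parts act as $\gamma_S\delta^r$, with scalars $\gamma_S$ not all zero. If all $l_i$ are large, then $a_iu^{l_i}$ is the image of some $b_i\in uB$. After inverting $L_u$ and $R_u$, the equation $g_1(\mu,b)=0$ becomes $\sum_S\gamma_Sz^{l(S)}\delta^r\mu=0$, where $z=L_u/R_u$. By Lemma \ref{roots}, there are two such equations whose polynomials have no common root except possibly $0$ and $1$. As $z-1=\delta^q/R_u$, they imply the third condition in \eqref{three}.

Write the part of $g_1$ of type $I$ as $g_0(Y_1,\dots,Y_m)X$. By Theorem \ref{t1}, $1\in g_0(B')$. Clearing denominators, we find $b\in(uB)^m$ with $g_0(b)=u^M$ for some $M$. Then $g_1(\mu,b)=0$ implies the first condition in \eqref{three}. A fourth equation, obtained from $g_2$ in the same way, implies the second.
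\end{proof}

\section{Polynomials that are not multilinear}\label{s5}

The algebra $\We$ is the second Weyl algebra, and we filter it by total degree. A finitely generated module is \emph{holonomic} if its associated graded module has dimension at most $2$. Holonomic modules have finite length \cite[Chapter 10]{Co}. Over $\overline F$, simple modules have only scalar endomorphisms \cite{Q}. By extension of scalars, the homomorphisms between two holonomic modules therefore form a finite-dimensional space.

The next lemma is a variant of a standard argument on generalized identities; cf.\ \cite{M}.

\begin{lemma}\label{rank}
Let $Q$ be a $W$-bimodule without nonzero central elements, let $p_1,\dots,p_k\in W$ be linearly independent, and let $\nu_i,\nu_i'\in Q$. If the map $E\colon W\to Q$, $E(y)=\sum_ip_iy\nu_i+\sum_i\nu_i'yp_i$, has finite rank, then all $\nu_i$ and $\nu_i'$ are zero.
\end{lemma}

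\begin{proof}
By the density theorem, there are $c_j,c_j'\in W$ such that $\sum_jc_jp_ic_j'$ is $1$ for $i=1$ and $0$ otherwise. Suppose first that all $\nu_i$ are zero. Then $y\mapsto\sum_jE(yc_j)c_j'=\nu_1'y$ has finite rank. As $W$ has no nonzero finite-dimensional modules, $\nu_1'=0$. The other $\nu_i'$ vanish likewise.

In general, $E_1(y)=\sum_jc_jE(c_j'y)$ has finite rank and the form $y\nu_1+\sum_i\nu_i''yp_i$. For fixed $c\in W$, the first case applies to $E_1(cy)-cE_1(y)=\sum_i[\nu_i'',c]yp_i$. Thus the $\nu_i''$ are central, hence zero, and so $\nu_1=0$. The other $\nu_i$ vanish likewise, and we are back in the first case.
\end{proof}

For every $e$ there is $b\in W^m$ in which the words of length at most $e$ are linearly independent. Indeed, take linearly independent vectors $y_U$, indexed by these words, in the simple $W$-module $F[w]$, and use density to arrange that $b_iy_U=y_{Y_iU}$ for all $U$ of length less than $e$.

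\begin{lemma}\label{inj}
Let $Q$ be as in Lemma \ref{rank}, let $V\subseteq Q$ be a finite-dimensional subspace, and let $g(X,Y_1,\dots,Y_m)\ne0$ be linear in $X$. Then $g(\cdot,b)$ is injective on $V$ for some $b\in W^m$.
\end{lemma}

\begin{proof}
We use induction on $\deg g$, the case $g=\lambda X$ being trivial. Choose $i$ such that some monomial of $g$ begins or ends with $Y_i$. The derivative of $g$ with respect to $Y_i$ in the direction $y$ is
\[
\sum_UUy\,g_U+\sum_Ug_U'\,yU,
\]
where $U$ runs over the words in the $Y_j$ of length less than $\deg g$. The polynomials $g_U,g_U'$ are linear in $X$, have smaller degree, and are not all zero. Choose $b$ such that the $U(b)$ are linearly independent, each nonzero $g_U$ or $g_U'$ is injective on $V$ at $b$, and $g(\cdot,b)$ has the largest possible rank on $V$. This can be done because each requirement defines a nonempty Zariski open subset of a sufficiently large finite-dimensional subspace of $W^m$.

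Suppose that $\mu\in V$ and $g(\mu,b)=0$. As the rank is maximal, the derivative at $(\mu,b)$ lies in $g(V,b)$ for every $y\in W$. By Lemma \ref{rank}, all $g_U(\mu,b)$ and $g_U'(\mu,b)$ are zero. Hence $\mu=0$.
\end{proof}

\begin{proposition}\label{threeslices}
Let $g(X,Y_1,\dots,Y_m)\ne0$ be linear in $X$. There are $b,b',b''\in W^m$ and $r$ such that $g(\mu,b)=g(\mu,b')=g(\mu,b'')=0$ implies $\delta^r\mu=0$ in every bimodule.
\end{proposition}

\begin{proof}
Take $a\in W^m$ with $g(\cdot,a)\ne0$ in $\We$. Let $b$ be its image under the automorphism $(v,w)\mapsto(v+w^e,w)$. For large $e$, the monomials of $g(\cdot,a)$ acquire distinct leading terms, so the leading form of $g(\cdot,b)$ involves only $L_w$ and $R_w$. Symmetrically, there is $b'$ for which the leading form involves only $L_v$ and $R_v$. Hence the bimodule $M$ generated by $\mu$ subject to $g(\mu,b)=g(\mu,b')=0$ is holonomic.

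A nonzero central element generates a simple bimodule isomorphic to $W$. Let $Q$ be the injective hull of the direct sum of those composition factors of $M$ that are not isomorphic to $W$. Then $Q$ has no nonzero central elements. By induction on the length, ${\rm Hom}(M,Q)$ is finite-dimensional. Apply Lemma \ref{inj} to $V=\{\varphi(\mu)\mid\varphi\in{\rm Hom}(M,Q)\}$ to obtain $b''$. The module $M/\We g(\mu,b'')$ has no nonzero homomorphism to $Q$, so all its composition factors are isomorphic to $W$. Thus $\delta$ is locally nilpotent on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $W\subseteq A$, that $\delta=\hat v$ is surjective on $A$, and that $f$ has degree $d$ in its first variable. Let $g$ be the coefficient of $\tau$ in $f(Y_1+\tau X,Y_2,\dots,Y_n)$. It is nonzero and linear in $X$. By Proposition \ref{threeslices} for $g^*$ and Lemma \ref{dual},
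\[
A=\delta^rA=g(A,b)+g(A,b')+g(A,b'').
\]
Interpolation gives $g(x,b)=\sum_{j=0}^dc_jf(b_1+jx,b_2,\dots,b_n)$ for fixed scalars $c_j$, with $c_1=1$ if $d=1$. The three terms with $j=0$ add up to a fixed element, and translation by it is a bijection of $A$.
\end{proof}

\section{A counterexample}\label{s6}

Let $\chr F=0$ and $f=[X_1,[X_2,X_3]]+[X_2,[X_1,X_3]]$. We make every element a commutator by adjoining new generators freely. Put $R_j=F\langle x,\alpha_1,\beta_1,\dots,\alpha_j,\beta_j\rangle$. A \emph{tower of length $k$} is given by polynomials $c_j\in R_{j-1}$, $1\le j\le k$, with $c_1=1$. We set
\[
r_j=[\alpha_j,\beta_j]-c_j,\qquad B_j=R_j/(r_1,\dots,r_j),
\]
and abbreviate $\alpha_k,\beta_k,c_k$ to $\alpha,\beta,c$. Our goal is to show that $x\notin f(B_k)$.

We attach a skew-Hermitian form to a sum of commutators, an idea taken from the moment maps of noncommutative symplectic geometry \cite{CBEG}. The determinant of this form will bound the degree of a solution of $f(a)=x$ under homomorphisms to $W$. We first construct enough such homomorphisms.

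Let $\Orb$ be the orbit of $v$ under the automorphisms of $W$. For $z\in\Orb$, the map $\hat z$ is surjective on $W$, and every nonscalar element of $F[z]$ has centralizer $F[z]$. In particular, if $[z,y]\ne0$, then only scalars commute with both $z$ and $y$.

\begin{lemma}\label{gpi}
If $P_1,\dots,P_m\in W\amalg F[Z]$ are linearly independent, then so are $P_1(z),\dots,P_m(z)$ for some $z\in\Orb$.
\end{lemma}

\begin{proof}
Let $P\in W\amalg F[Z]$ vanish on $\Orb$. The orbit contains the lines $v+F(w+\tau v)^j$, whose directions span $W$, and it contains their images under automorphisms. So every directional derivative of $P$ vanishes on $\Orb$. By induction on the degree, $P$ vanishes on $W$.

If the lemma failed, the nonzero element $\sum_\sigma{\rm sgn}(\sigma)P_{\sigma(1)}Y_1P_{\sigma(2)}\cdots Y_{m-1}P_{\sigma(m)}$ would therefore be a generalized polynomial identity of $W$. But a central simple unital algebra with a nonzero generalized polynomial identity is finite-dimensional \cite{M}.
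\end{proof}

A \emph{point} of $B_k$ is a unital homomorphism $\pi\colon B_k\to W$. It is \emph{good} if $\pi(x)=w$ and all $\pi(\alpha_j)$ lie in $\Orb$. Fix a basis of $B_{k-1}$ containing $1$. Then $B_k$ is spanned by the \emph{normal words} $b_0m_1b_1\cdots m_lb_l$, $l\ge0$. Here the $b_i$ are basis elements, $b_i\ne1$ for $0<i<l$, and each $m_i$ is a nonempty word $\alpha^e\beta^{e'}$.

Consider finitely many normal words. Suppose that $1$ and the other basis elements occurring in them stay linearly independent under a good point $\pi_0$ of $B_{k-1}$. For large $M$, the substitution $b_i\mapsto\pi_0(b_i)$, $\alpha\mapsto Z$, $\beta\mapsto Z^M$ sends these words to linearly independent homogeneous elements of $W\amalg F[Z]$. The \emph{leading form} of a nontrivial combination $p$ of the words is the top homogeneous component $P$ of its image. Given $z\in\Orb$, choose $y$ with $[z,y]=\pi_0(c)$. For $0\ne s\in F$, extend $\pi_0$ to a good point of $B_k$ by
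\begin{equation}\label{pis}
\pi_s(\alpha)=sz,\qquad\pi_s(\beta)=s^{-1}y+s^Mz^M.
\end{equation}
Then
\begin{equation}\label{lead}
\pi_s(p)=s^{\deg P}P(z)+\text{terms with lower powers of }s.
\end{equation}

\begin{lemma}\label{points}
The normal words form a basis of $B_k$, so $B_{k-1}\subseteq B_k$. Each finite-dimensional subspace of $B_k$ is mapped injectively by some good point. The centralizer of $x$ in $B_k$ is $F[x]$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from $B_0=F[x]$. Given finitely many normal words, a suitable $\pi_0$ exists by induction. By Lemma \ref{gpi} and \eqref{lead}, their images under some $\pi_s$ are linearly independent. This proves the first two claims. It follows that $B_k/B_{k-1}$ is a direct sum of copies of the bimodule $B_{k-1}\otimes B_{k-1}$. The map $\hat x$ is injective on this bimodule, as one sees by applying good points, since $\hat w$ is injective on $W\otimes W$. The third claim follows.
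\end{proof}

Let $\K$ be the skew field of fractions of $\We$. The involution and the degree extend to $\K$, and $\deg[\Phi,\Psi]<\deg\Phi\Psi$ for nonzero $\Phi,\Psi$. For a matrix $P$, let $P^*$ be its conjugate transpose. For $P\in{\rm GL}_d(\K)$, let $\Deg P$ be the degree of its Dieudonn\'e determinant. Thus $\Deg$ is additive on products and on the diagonal blocks of block triangular matrices, and $\Deg P^*=\Deg P$. Elimination with pivots of maximal degree shows that $\Deg P$ is at most $d$ times the largest degree of an entry.

Let $\Sr$ be the subring of $\K$ generated by $\We$ and all $\hat p^{-1}$ with $p\in W\setminus F[w]$. It is closed under $*$. Part (a) below is a weak analogue of a theorem of Sato and Kashiwara \cite{SK}.

\begin{lemma}\label{skew}
{\rm(a)} If $P\in{\rm GL}_d(\K)$ has entries in $\We$, then $\Deg P\ge0$.

{\rm(b)} If $a_1,a_2,a_3\in W$ are not scalars, then
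\[
\Omega=\begin{pmatrix}0&-2\hat a_3&\hat a_2\\-2\hat a_3&0&\hat a_1\\\hat a_2&\hat a_1&0\end{pmatrix}
\]
is invertible over $\K$ and $\Deg\Omega=\sum_i\deg a_i$.

{\rm(c)} $\hat w^{-1}\notin\Sr$.
\end{lemma}

\begin{proof}
(a) The cokernel of $P$ on $(\We)^d$ is a torsion module, so its Hilbert polynomial has the form $e(P)T^3/6+\cdots$ with $e(P)\ge0$. Such multiplicities are additive in exact sequences \cite[Chapter 9]{Co}. Hence $e$ is additive on products, and it agrees with $\Deg$ on triangular and permutation matrices. By the Ore condition, multiplication by matrices of these kinds over $\We$ makes $P$ triangular. So $\Deg P=e(P)$.

(b) The upper left $2\times2$ block contributes $2\deg a_3$. Its Schur complement is $\frac12(\hat a_2\hat a_3^{-1}\hat a_1+\hat a_1\hat a_3^{-1}\hat a_2)$, which has degree $\deg a_1+\deg a_2-\deg a_3$.

(c) Let $C=F(L_w)\otimes W^{\rm op}$. Embed $\K$ in the skew field of Laurent series in $L_v^{-1}$ over the skew field of fractions of $C$. The series with coefficients in $C$ form a subring. If $p\notin F[w]$, then the leading coefficient of $\hat p$ with respect to $L_v$ is a nonzero element of $F[L_w]$. Hence this subring contains $\Sr$. However, $\hat w=L_w-R_w$ is not a unit of $C$.
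\end{proof}

We now introduce derivatives at a point $\pi$ of $B_k$. To lighten the notation, we omit $\pi$ in subscripts and under hats. List the generators of $R_k$ as $y_1,\dots,y_{2k+1}$. For $p\in R_k$ and $e\in W$, define a row $dp$ and a square matrix $h_e(p)$ over $\We$, both linear in $p$, as follows. If $p$ is a word, each factorization $p=u_0y_iu_1$ contributes $L_{u_0}R_{u_1}$ to the $i$th entry of $dp$. Each factorization $p=u_0y_iu_1y_ju_2$ contributes $L_{u_1}R_{u_2eu_0}$ to the $(i,j)$ entry of $h_e(p)$. Then
\begin{equation}\label{prod}
d(pq)=L_p\,dq+R_q\,dp,\qquad h_e(pq)=h_{qe}(p)+h_{ep}(q)+(dp)^*R_e\,dq,
\end{equation}
and consequently
\begin{equation}\label{comm}
d[p,q]=\hat p\,dq-\hat q\,dp,\qquad h_1([p,q])=(dp)^*dq-(dq)^*dp.
\end{equation}
Let $T$ be the right $\K$-space of columns $D\in\K^{2k+1}$ with $dr_jD=0$ for all $j$. We write $D_x,D_\alpha,D_\beta$ for the entries at $x,\alpha,\beta$, and $\overline D$ for the column of the first $2k-1$ entries. The column $D_0=(\hat y_i)_i$ satisfies $dp\,D_0=\hat p$ for all $p$, so it lies in $T$.

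\begin{proposition}\label{tower}
For every tower, $x\notin f(B_k)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. Take a shortest tower with a solution $f(a_1,a_2,a_3)=x$. Then $k\ge2$ by Example \ref{ex}.1, and some $a_i$, which we call $p$, is not in $B_{k-1}$. Moreover, no $c_j$ with $j\ge2$ equals a scalar $\gamma$ in $B_{j-1}$. Otherwise the substitution $\alpha_j\mapsto\alpha_1$, $\beta_j\mapsto\gamma\beta_1$ would shorten the tower.

Lift the $a_i$ to $R_k$, write $f(a)-x=\sum_{j,\nu}u_{j\nu}r_ju_{j\nu}'$, and put $e_j=\sum_\nu u_{j\nu}'u_{j\nu}$. At any point, apply the map $q\mapsto(dq)^*(1)\in W^{2k+1}$, which kills commutators. We get
\begin{equation}\label{lagr}
\sum_j(dr_j)^*(\pi(e_j))=-(dx)^*(1).
\end{equation}
The entries at $\alpha$ and $\beta$ say that $\pi(e_k)$ commutes with $\pi(\alpha)$ and $\pi(\beta)$. So $\pi(e_k)$ is a scalar at every good point with $\pi(c)\ne0$. By Lemma \ref{points}, $e_k$ equals a scalar $\lambda$ in $B_k$.

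At any point, define $\omega(D,D')=D^*h_1(f(a))D'$ on $T$. Let $J$ be the matrix with rows $da_1,da_2,da_3$, and form $\Omega$ from the $\pi(a_i)$. By \eqref{comm},
\begin{equation}\label{om1}
\omega(D,D')=(JD)^*\Omega JD',\qquad\omega(D_0,D)=-d(f(a))D=-D_x.
\end{equation}
In particular, $\omega$ is skew-Hermitian. On the other hand, \eqref{prod} shows that $h_1(ur_ju')$ and $h_{u'u}(r_j)$ define the same form on $T$. Therefore
\begin{equation}\label{om2}
\omega(D,D')=\overline D^{\,*}G\,\overline{D'}+\lambda(D_\alpha^*D_\beta'-D_\beta^*D_\alpha'),
\end{equation}
where $G=\sum_{j<k}h_{e_j}(r_j)-\lambda h_1(c)$.

Choose a good point $\pi_0$ of $B_{k-1}$ for which the leading form $P$ of $p$ is defined. Note that $\deg P>0$. By Lemma \ref{points}, we may also require that $\pi_0(c_j)\ne0$ for $j\le k$, that $\pi_0(\alpha_j)\notin F[w]$ for $j<k$, and that $\pi_0(c)\notin F[w]$ unless $c\in F[x]$ in $B_{k-1}$. Let $\overline D_1$ be the solution of $dr_j\overline D_1=0$, $j<k$, with entry $1$ at $x$ and entry $0$ at every $\alpha_j$. It is found by successively inverting the $\hat\alpha_j$, so its entries lie in $\Sr$.

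At a good point, $f(\pi(a))=w$. So no $\pi(a_i)$ is a scalar, and $\Omega$ is invertible. If $D_1\in T$ extends $\overline D_1$, then by \eqref{om1} the Gram matrix of $D_0,D_1$ is
\begin{equation}\label{gram}
\begin{pmatrix}-\hat w&-1\\1&\omega(D_1,D_1)\end{pmatrix}.
\end{equation}
By Lemma \ref{skew}(c), it is invertible whenever $\omega(D_1,D_1)\in\Sr$. We distinguish three cases.

\emph{Case 1: $\lambda=0$.} At a good point extending $\pi_0$, define $E\in T$ by
\[
\overline E=0,\qquad E_\alpha=1,\qquad E_\beta=\hat\alpha^{-1}\hat\beta.
\]
Choose $z\in\Orb$ with $P(z)\ne0$ and use the points \eqref{pis}. There we have
\[
E_\beta=s^{-2}\hat z^{-1}\hat y+s^{M-1}\sum_{i<M}L_z^iR_z^{M-1-i}.
\]
So $dp\,E$ is a Laurent polynomial in $s$, and its coefficient at $s^{\deg P-1}$ is the derivative of $P$ at $z$. This element of $\We$ is nonzero, since it sends $z$ to $(\deg P)P(z)$. Fix $s$ with $dp\,E\ne0$, so that $JE\ne0$.

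By \eqref{om2}, $\omega(E,T)=0$. Thus $JT$ contains $JE$ and lies in the plane that is $\Omega$-orthogonal to $JE$. It follows that $\omega$ has rank at most $1$. But $\overline D_1$ extends to some $D_1\in T$, and $\omega(D_1,D_1)\in\Sr$ by \eqref{om2}. Hence \eqref{gram} is invertible, a contradiction.

\emph{Case 2: $\lambda\ne0$ and $c\notin F[x]$.} Let $\pi$ be any good point extending $\pi_0$, and define $E$ as above. Extend $\overline D_1$ to $D_1\in T$ by the rule
\[
D_\alpha=\hat\alpha\hat c^{-1}dc\,\overline D,\qquad D_\beta=\hat\beta\hat c^{-1}dc\,\overline D,
\]
which $D_0$ also obeys. Using $[\hat\alpha,\hat\beta]=\hat c$ in \eqref{om2}, we find for $i,j\in\{0,1\}$ that
\begin{gather*}
\omega(D_i,D_j)=\overline D_i^{\,*}G\overline D_j+\lambda(dc\,\overline D_i)^*\hat c^{-1}dc\,\overline D_j\in\Sr,\\
\omega(D_i,E)=0,\qquad\omega(E,E)=-\lambda\hat\alpha^{-1}\hat c\,\hat\alpha^{-1}.
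\end{gather*}
Fix $0\ne u\in\We$, depending only on $\pi_0$, such that $\overline D_1u$ has entries in $\We$. The Gram matrix $\Gamma$ of $D_0,D_1u$ is invertible by \eqref{gram}. Let $U$ be the matrix with columns $D_0,D_1u,E$. Then $(JU)^*\Omega JU=\Gamma\oplus\omega(E,E)$. Hence $JU$ is invertible and
\[
\Deg\Omega+2(\Deg JU+\deg\hat\alpha)=\Deg\Gamma+\deg\hat c.
\]

Apply the rows $da_1,da_2,da_3,dr_k$ to the following four columns: $\overline D_0$ and $\overline D_1u$, both extended by zeros, and the unit vectors at $\alpha$ and $\beta$. The result is a $4\times4$ matrix over $\We$. Adding multiples of later columns to earlier ones makes it block triangular, with diagonal blocks $JU$ and $\hat\alpha$. By Lemma \ref{skew}(a), $\Deg JU+\deg\hat\alpha\ge0$. Lemma \ref{skew}(b) now gives
\begin{equation}\label{bound}
\sum_i\deg\pi(a_i)\le\Deg\Gamma+\deg\pi_0(c).
\end{equation}

We claim that the right side is bounded independently of $\pi$. The entries of \eqref{lagr} at $\alpha_j,\beta_j$, $j<k$, form a linear system for $(\pi(e_j))_{j<k}$ that depends only on $\pi_0$. In a solution of the homogeneous system, the last nonzero entry commutes with the corresponding $\pi_0(\alpha_j)$ and $\pi_0(\beta_j)$, and so is a scalar. The solution space is therefore finite-dimensional. Hence the entries of $G$, and those of $\Gamma$, have bounded degree. This proves the claim.

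However, $\delta^mP\ne0$ for every $m$, since the component of $W\amalg F[Z]$ containing $P$ is a free $\We$-module. By Lemma \ref{gpi} and \eqref{lead}, $\delta^m\pi_s(p)\ne0$ for suitable $z$ and $s$. Then $\deg\pi_s(p)\ge m$, which contradicts \eqref{bound} for large $m$.

\emph{Case 3: $\lambda\ne0$ and $c\in F[x]$.} Here we use a point that is not good. Send $x$ to a root of the nonconstant polynomial $c$, send $\alpha_j$ to $v$ for $j<k$, solve for the $\beta_j$, and send $\alpha$ and $\beta$ to $0$. The unit vectors at $\alpha$ and $\beta$ now lie in $T$. By \eqref{om2}, the matrix $J_0$ formed by the last two columns of $J$ satisfies
\begin{equation}\label{hyp}
J_0^*\Omega J_0=\lambda H,\qquad H=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
By \eqref{om1}, the column $JD_0=(\hat a_i)_i$ is orthogonal to the columns of $J_0$. It is also orthogonal to itself, as $\hat x=0$. If no $\pi(a_i)$ is a scalar, its orthogonal complement is a plane on which $\Omega$ has rank at most $1$. This contradicts \eqref{hyp}.

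So some $\pi(a_i)$ is a scalar. Then $\Omega=Y^*HY$, where the rows of $Y$ are the $i$th unit row and the $i$th row of $\Omega$. By \eqref{hyp}, the square matrix $YJ_0$ has a left inverse over $\We$, which is then also a right inverse. Looking at its second row, we get $1\in\sum_j\hat a_j\We$, and hence $1\in\sum_j\We\hat a_j$. This is impossible, since every $\hat a_j$ kills $1\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Start with $W\amalg F[x]$. For every element $c$, adjoin two generators $\alpha,\beta$ subject to $[\alpha,\beta]=c$. Repeat this countably many times and let $A$ be the direct limit. Every element of $A$ is a commutator. An equation $f(a_1,a_2,a_3)=x$ in $A$ would involve only finitely many generators and relations. Together with the earlier ones on which they depend, these form a tower, contrary to Proposition \ref{tower}.
\end{proof}

\begin{thebibliography}{99}

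\bibitem{B} M. Bre\v sar, Commutators and images of noncommutative polynomials, \emph{Adv. Math.} 374 (2020), 107346.

\bibitem{BM} M. Bre\v sar, C. Mart\'inez, Waring problems across algebra, arXiv:2603.07033.

\bibitem{BV} M. Bre\v sar, J. Vol\v ci\v c, Matrix evaluations of noncommutative rational functions and Waring problems, arXiv:2401.11564.

\bibitem{Co} S. C. Coutinho, \emph{A Primer of Algebraic $D$-Modules}, Cambridge University Press, 1995.

\bibitem{CBEG} W. Crawley-Boevey, P. Etingof, V. Ginzburg, Noncommutative geometry and quiver algebras, \emph{Adv. Math.} 209 (2007), 274--336.

\bibitem{GT} E. Gardella, H. Thiel, Rings and $C^*$-algebras generated by commutators, \emph{J. Algebra} 662 (2025), 214--241.

\bibitem{KBMRY} A. Kanel-Belov, S. Malev, L. Rowen, R. Yavich, Evaluations of noncommutative polynomials on algebras: methods and problems, and the L'vov-Kaplansky conjecture, \emph{SIGMA} 16 (2020), 071.

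\bibitem{LS} T.-K. Lee, T. N. Son, On the structural behavior of images of polynomials, arXiv:2605.04464.

\bibitem{M} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, \emph{J. Algebra} 12 (1969), 576--584.

\bibitem{Q} D. Quillen, On the endomorphism ring of a simple module over an enveloping algebra, \emph{Proc. Amer. Math. Soc.} 21 (1969), 171--172.

\bibitem{SK} M. Sato, M. Kashiwara, The determinant of matrices of pseudo-differential operators, \emph{Proc. Japan Acad.} 51 (1975), 17--19.

\bibitem{St} J. T. Stafford, Module structure of Weyl algebras, \emph{J. London Math. Soc.} 18 (1978), 429--442.

\bibitem{V} D. Vitas, Multilinear polynomials are surjective on algebras with surjective inner derivations, \emph{J. Algebra} 565 (2021), 255--281; arXiv:2106.13140.

\end{thebibliography}

\end{document}
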